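\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate,geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\thetaM}{\theta_{\mathrm{M}}}
\newcommand{\thetaC}{\theta_{\mathrm{C}}}
\newcommand{\thetaEC}{\theta_{\mathrm{EC}}}
\newcommand{\thetaSV}{\theta_{\mathrm{SV}}}

\title{Sharp Conditions for Uniqueness of Equilibria in\\
Continuous-Time Dynamic Discrete Games}
\author{Claude}
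\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much discounting is needed to guarantee a unique Markov perfect
equilibrium in dynamic discrete games with Poisson move arrivals. We weaken
the condition of Blevins and Jeong (2026), extend it to any finite number of
actions, and show that the result is the best possible when only a density
bound on the errors is known. For logit errors we prove uniqueness at discount
rates that can be smaller by an arbitrarily large factor. With $N$ players,
move rate $\lambda$, and payoff span $W$, it suffices that the discount rate
exceed the smallest of $((N-1)\lambda W/2)^{1/2}$,
$((N-1)\lambda W^2/4)^{1/3}$, and $N^{1/2}W/2$. This threshold is optimal up
to an absolute constant for all $N$, $\lambda$, and $W$. For a duopoly model
of entry and exit, we give a condition that allows any sunk cost and
arbitrarily patient firms, and we find the exact threshold when no costs are
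sunk.
\end{abstract}

\section{Introduction}

An estimated dynamic game yields a definite counterfactual prediction only if
one knows which equilibrium will be played. It is therefore useful to be able
to verify from the primitives that there is just one. For the continuous-time
games of \citet{abbe} (ABBE), the first closed-form tests of this kind are due
to \citet{bj} (BJ). Their main theorem states that a game with binary actions
has a unique Markov perfect equilibrium (MPE) whenever
\begin{equation}
\label{eq:bj}
\rho > \sqrt{2 c_F \tilde\lambda\,(U + \bar\lambda \Psi)}.
\end{equation}
Here $\rho$ is the discount rate, $c_F$ bounds the density of the error
difference, and $U$ and $\Psi$ bound the variation of flow payoffs and
switching payoffs across states. The move rates $\lambda_i$ enter through
$\bar\lambda = \max_i \lambda_i$ and
$\tilde\lambda = \max_i \sum_{m \neq i} \lambda_m$. Their second theorem treats
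an entry and exit duopoly in which the entry cost is recovered in full on exit.
In their numerical study of the duopoly, \eqref{eq:bj} holds at 1.0\% of the
sampled parameter vectors, while a single equilibrium is found at 96.7\%.
They leave open the extensions to more than two actions and to nonzero sunk
costs. We provide both extensions and determine how far \eqref{eq:bj} can be
improved.

Our first result (Theorem~\ref{thm:density}) allows any finite number of
actions. Let $W_i$ be the range across states of player $i$'s flow payoff,
including the expected payoff from move opportunities. The equilibrium is
unique if
\begin{equation}
\label{eq:density}
\sum_{i=1}^N \frac{2 c_F \lambda_i W_i}{\rho^2 + 2 c_F \lambda_i W_i} \le 1 .
\end{equation}
This is implied by \eqref{eq:bj}, and it is exact: whenever it fails, some game
obeying the same bounds has several equilibria.

The games that attain this bound have an error density that is large far out in
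the tail, so that a rare action responds strongly to incentives. The logit
family does not behave this way. Under a bound on hazard rates we obtain
conditions of a different order (Theorem~\ref{thm:hazard}). For logit errors
one of them is simply $\sum_i W_i^2 \le 4\rho^2$. When switching payoffs do not
vary with the state, this does not involve the move rates, whereas the right
side of \eqref{eq:bj} diverges as moves become frequent.
Theorem~\ref{thm:logit} shows that our conditions together give the correct
logit threshold, up to an absolute constant, for every number of players, move
rate, and payoff span.

It follows that no condition based only on these quantities can cover very
patient players. For them one must use the structure of the game. In the
duopoly, turnover of firms acts as additional discounting, and this gives a
condition valid for any sunk cost and unequal move rates
(Theorem~\ref{thm:sunk}). It holds on more than half of the parameter region
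sampled by BJ. Without sunk costs, and for symmetric log-concave densities, we
replace their second condition by the exact one
(Theorem~\ref{thm:offsetting}).

Related uniqueness results concern other models. In static logit models the
onset of multiplicity is well understood \citep{brock,wang}. Finite-state games
in continuous time with a finite horizon have a unique MPE by the theory of
ordinary differential equations \citep{gomes}, and \citet{hofer} extend this to
short time steps, but the argument does not apply to stationary equilibria.
Uniqueness under strong discounting or strong noise has been shown for
regularized mean field games \citep{yan} and discrete-time Markov games
\citep{xie}. \citet{abbring} obtain an essentially unique symmetric equilibrium
in a discrete-time entry model with homogeneous firms.

Our proofs draw on several known ideas. The use of an a priori bound on the span
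of the value functions, and the two-dimensional reduction behind
Theorem~\ref{thm:offsetting}, are due to BJ. Theorems~\ref{thm:density}(a)
and~\ref{thm:sunk} compare influences in the manner of \citet{dobrushin}.
Deducing uniqueness from the sign of a Jacobian goes back to \citet{dierker}
and \citet{kellogg}. Theorem~\ref{thm:hazard} rests on the fact that a bounded
value process has bounded expected quadratic variation. This is the central
estimate in work on quadratic backward stochastic differential equations with
small data \citep{tevzadze,harter}, and we combine it with the smallness
argument of \citet{khasminskii}.

Section~\ref{sec:model} sets out the model, Section~\ref{sec:uniqueness} states
the results, and Section~\ref{sec:conclusion} lists what remains open. All
proofs are in Appendix~\ref{sec:proofs}.

\section{Continuous-Time Dynamic Discrete Games}
\label{sec:model}

\subsection{General Framework}

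The game has players $i = 1, \dots, N$, with $N \ge 2$, and publicly observed
states $k = 1, \dots, K$. In state $k$, player $i$ earns the flow payoff
$u_{ik}$. The state changes exogenously according to an intensity matrix $Q_0$,
which may be zero. Player $i$ moves at the arrival times of an independent
Poisson process with rate $\lambda_i$. At such a time the player privately
observes an error vector $\varepsilon \in \R^J$ and picks one of $J \ge 2$
actions $j = 0, \dots, J-1$. The player then receives
$\psi_{ijk} + \varepsilon_j$, and the state becomes $\ell(i,j,k)$. Action $0$ is
continuation: $\ell(i,0,k) = k$ and $\psi_{i0k} = 0$. We write
$\psi_{ik} = (\psi_{ijk})_j$. The next two assumptions are maintained
throughout.

\begin{assumption}[Rates and Payoffs]
The common discount rate $\rho$ and the move rates $\lambda_i$ are positive.
All rates and payoffs are finite.
\end{assumption}

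\begin{assumption}[Private Information]
Error vectors are i.i.d.\ across players and moves. Their distribution is
absolutely continuous, has finite first moments, and has support $\R^J$.
\end{assumption}

Let $G(z) = \E \max_j (z_j + \varepsilon_j)$ be the social surplus function.
It is convex, increasing, and continuously differentiable, and its gradient
$P(z)$ is the strictly positive vector of choice probabilities
\citep{mcfadden}. When $J = 2$, we let $F$ and $f$ be the CDF and density of
$\varepsilon_0 - \varepsilon_1$ and put $e(z) = G(0,z)$, so that $e' = F$. By
\emph{logit errors} we mean independent type I extreme value errors of unit
scale. With two actions they give $F(z) = \Lambda(z) \equiv 1/(1+\exp(-z))$.

The next two assumptions are imposed only where stated.

\begin{assumption}[Bounded Density]
\label{assp:density}
For every $z \in \R^J$ and every nonempty proper subset $A$ of the actions,
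\begin{equation*}
Y_A(z) = \max_{j \notin A}(z_j + \varepsilon_j) - \max_{j \in A}(z_j + \varepsilon_j)
\end{equation*}
has a density bounded by $c_F$.
\end{assumption}

For $J = 2$ this is BJ's assumption $f \le c_F$. Under logit errors $Y_A(z)$ is
a shifted logistic variable, so $c_F = 1/4$ for every $J$.

\begin{assumption}[Bounded Hazard Rates]
\label{assp:hazard}
$G$ is twice continuously differentiable and, for some $h > 0$,
$y^\top \nabla^2 G(z)\, y \le h \Var_{P(z)}(y)$ for all $y, z \in \R^J$. Here
$\Var_{p}(y)$ is the variance of $y_j$ when $j$ is drawn from $p$.
\end{assumption}

For $J = 2$ the inequality reads $f \le hF(1-F)$. Logit errors satisfy it with
equality and $h = 1$. By the law of total variance it also holds for mixed logit
errors, with $h = 1$, and for nested logit errors, with $1/h$ the smallest
dissimilarity parameter.

\subsection{Value Functions and Equilibrium}

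For $y \in \R^K$, let $\Delta_{ik} y = (y_{\ell(i,j,k)} - y_k)_j \in \R^J$ list
the changes in $y$ that player $i$ can bring about from state $k$. Write
$\spn(y) = \max y - \min y$, and let $\|y\|$ be the supremum norm. Define the
effective flow payoff and its span by
\begin{equation*}
\bar u_{ik} = u_{ik} + \lambda_i G(\psi_{ik}), \qquad W_i = \spn(\bar u_i).
\end{equation*}
In a binary game, BJ's constants are $U = \max_i \spn(u_i)$ and
$\Psi = \max_i \spn((\psi_{i1k})_k)$. Since $e$ is $1$-Lipschitz,
$W_i \le U + \bar\lambda \Psi$.

Value functions $V = (V_1, \dots, V_N) \in \R^{NK}$ induce the conditional choice
probabilities (CCPs) $\sigma_{ik} = P(\psi_{ik} + \Delta_{ik} V_i)$. They are
the values of an MPE if and only if
\begin{equation}
\label{eq:bellman}
\rho V_{ik} = \bar u_{ik} + H_{ik}(V) \quad \text{for all $i$ and $k$,}
\end{equation}
where
\begin{equation*}
H_{ik}(V) = [Q_0 V_i]_k
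 + \lambda_i \bigl[G(\psi_{ik} + \Delta_{ik} V_i) - G(\psi_{ik})\bigr]
 + \sum_{m \neq i} \lambda_m\, \sigma_{mk} \cdot \Delta_{mk} V_i .
\end{equation*}
This is the Bellman system of ABBE and BJ. Given the rivals' CCPs, each player
faces a discounted dynamic program with a unique value function. Distinct
solutions of \eqref{eq:bellman} therefore have distinct CCPs, and we call the
solutions equilibria.

\subsection{A Duopoly Model of Entry and Exit}

In BJ's duopoly model $N = J = 2$ and $Q_0 = 0$. The state records whether each
firm is active, and action $1$ reverses the mover's status. An inactive firm
earns nothing, a monopolist earns $\thetaM > 0$, and a duopolist earns
$\thetaM + \thetaC$, where $\thetaC < 0$. The switching payoff is $\thetaEC$ on
entry and $\thetaSV$ on exit, so the sunk cost of entry is
$s = -(\thetaEC + \thetaSV)$. We write $V_i(o,r)$ for the value of firm $i$ when
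its own status is $o \in \{0,1\}$ and its rival's is $r \in \{0,1\}$, with $1$
meaning active.

\section{Conditions for Equilibrium Uniqueness}
\label{sec:uniqueness}

We begin with a refinement of BJ's Lemma~1 and an index criterion. Existence is
known \citep{blevins} and is included because it follows from the same argument.

\begin{lemma}[Value Bounds and Index]
\label{lem:bounds}
\leavevmode
\begin{enumerate}[(a)]
\item Every equilibrium satisfies $\min \bar u_i \le \rho V_{ik} \le \max \bar u_i$.
If $\rho V_{ik} = \max \bar u_i$, then $\Delta_{mk} V_i = 0$ for all $m \neq i$.
\item An equilibrium exists. It is unique if $G$ is twice continuously
differentiable and $\det(\rho I - DH(V)) > 0$ at every equilibrium $V$.
\end{enumerate}
\end{lemma}

\subsection{The Exact Condition under a Density Bound}

\begin{theorem}[Uniqueness with Bounded Density]
\label{thm:density}
\leavevmode
\begin{enumerate}[(a)]
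\item If Assumption~\ref{assp:density} and inequality~\eqref{eq:density} hold,
the equilibrium is unique.
\item Let $\rho$, $c_F$, $(\lambda_i)$, and $(W_i)$ be positive numbers that
violate \eqref{eq:density}. Then some game with these rates, with payoff spans at
most $W_i$, and satisfying Assumption~\ref{assp:density} with this $c_F$, has
more than one equilibrium. The game can be chosen with $\psi = 0$ and $Q_0 = 0$,
and with two actions if $N = 2$ and three actions if $N \ge 3$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) contains BJ's Theorem~1. Indeed, \eqref{eq:bj} implies
$2 c_F W_i \sum_{m \neq i} \lambda_m < \rho^2$, so the $i$th term of
\eqref{eq:density} is less than $\lambda_i / \sum_m \lambda_m$. For two players
\eqref{eq:density} becomes
\begin{equation*}
\rho^2 \ge 2 c_F \sqrt{\lambda_1 \lambda_2 W_1 W_2},
\end{equation*}
so geometric means replace the maxima in \eqref{eq:bj}. Part (b) shows that the
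constant $2$ in \eqref{eq:bj} cannot be lowered.
\end{remark}

\subsection{Uniqueness under Bounded Hazard Rates}

Theorem~\ref{thm:density} allows for the possibility that every rival move
changes a player's value by its full span. Such changes cannot occur often
in equilibrium, because values are bounded. Under
Assumption~\ref{assp:hazard}, moves that are rare are also insensitive to
incentives, and this limits strategic feedback.

\begin{theorem}[Uniqueness with Bounded Hazard Rates]
\label{thm:hazard}
Under Assumption~\ref{assp:hazard}, the equilibrium is unique if either of the
following holds:
\begin{enumerate}[(a)]
\item $\displaystyle h^2 \sum_{i=1}^N W_i^2 \le 4 \rho^2$;
\item $\displaystyle \sum_{i=1}^N \frac{h^2 \lambda_i W_i^2}{4\rho^3 + h^2 \lambda_i W_i^2} < 1$
and $\displaystyle h \max_i W_i \le 2\rho$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof uses the inequality in Assumption~\ref{assp:hazard} only at points
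$z = \psi_{ik} + y$ with $\spn(y) \le W_i/\rho$. It therefore also covers probit
errors, with $h$ computed on that set.
\end{remark}

To see that nothing of a better order is possible, consider the following game.

\begin{example}[Betting on the Majority]
\label{ex:majority}
Actions are binary, all move rates equal $\lambda$, and the switching payoff is
a constant $\psi$. The state is $(x, x^0, y) \in \{-1,1\}^{3N}$, and a switch by
player $i$ reverses the sign of $x_i$. Play is divided into rounds, which end
exogenously at rate $\rho$. At the end of a round, $y$ is set equal to $x$, and
then $x$ and $x^0$ are both set equal to one fresh uniform draw from
$\{-1,1\}^N$. Flow payoffs are
\begin{equation*}
u_i = \tfrac12 W y_i \sgn S_i, \qquad
S_i = \tfrac12 \sum_{m \neq i} (x_m - x_m^0),
\end{equation*}
with $\sgn 0 = 0$. Thus a player's final position in one round is a bet on the
direction in which the rivals move in the next. Here $W_i = U = W$ and
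$\Psi = 0$.
\end{example}

\begin{lemma}[Multiplicity in the Betting Game]
\label{lem:majority}
Suppose $f$ is continuous, and let $n = N-1$ and $\nu = 2\lambda F(\psi)/\rho$.
The game of Example~\ref{ex:majority} has at least three equilibria if
\begin{equation}
\label{eq:majority}
W \frac{f(\psi)}{F(\psi)} > \frac{4\rho (2+\nu)^2}{n \nu}
\sqrt{1 + \frac{3(n-1)\nu}{2(1+\nu)}} .
\end{equation}
\end{lemma}

\begin{theorem}[The Logit Threshold]
\label{thm:logit}
For $N \ge 2$ and $\lambda, W > 0$, let
\begin{equation*}
\rho^* = \min\left\{ \left(\frac{(N-1)\lambda W}{2}\right)^{1/2},\;
\left(\frac{(N-1)\lambda W^2}{4}\right)^{1/3},\; \frac{\sqrt N\, W}{2} \right\}.
\end{equation*}
\begin{enumerate}[(a)]
\item If $\rho > \rho^*$, every $N$-player game with logit errors,
$\lambda_i \le \lambda$, and $W_i \le W$ has a unique equilibrium, whatever the
numbers of states and actions.
\item If $\rho \le \rho^*/26$, some $N$-player binary game with logit errors,
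$\lambda_i = \lambda$, $W_i = U = W$, and $\Psi = 0$ has at least three
equilibria.
\end{enumerate}
\end{theorem}

With equal rates and $W = U + \lambda\Psi$, the first term in $\rho^*$ is BJ's
bound. It is the smallest of the three only when $(N-1)\lambda \le W/2$. The
second term is smallest from there up to $(N-1)\lambda = N^{3/2} W/2$, and the
third thereafter. Part (b) shows that all three regimes are real. Its games
belong to the class covered by BJ's theorem, which permits exogenous transitions.

\begin{remark}
Lemma~\ref{lem:majority} also bears on binary games with $N \ge 3$, which
Theorem~\ref{thm:density}(b) omits. Taking $f(\psi) = c_F$ and $F(\psi)$ small
gives multiplicity whenever $\rho^2 < c_F (N-1)\lambda W/8$. With common
$\lambda$ and $W$, \eqref{eq:density} reads $\rho^2 \ge 2c_F(N-1)\lambda W$. So
even for binary games this bound on $\rho$ is within a factor of $4$ of the best.
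\end{remark}

\subsection{Uniqueness with Sunk Costs}

We now turn to the duopoly. Define its minimal turnover probability
\begin{equation*}
\tau = \inf_{y \in \R} \bigl[F(\thetaEC + y) + F(\thetaSV - y)\bigr],
\end{equation*}
which bounds from below the sum of a firm's entry and exit probabilities, given
its rival's status. For logit errors, $\tau = \min\{1,\, 2/(1 + \exp(s/2))\}$.
Let $L_{io} = V_i(o,0) - V_i(o,1)$ be the loss that firm $i$ suffers from the
presence of its rival $m$.

\begin{lemma}[Bounded Competitive Effect]
\label{lem:loss}
In every equilibrium of the duopoly model,
$0 < L_{i0} < L_{i1} \le |\thetaC|/(\rho + \tau\lambda_m)$.
\end{lemma}

\begin{theorem}[Uniqueness with Arbitrary Sunk Costs]
\label{thm:sunk}
In the duopoly model under Assumption~\ref{assp:density}, the equilibrium is
unique if
\begin{equation}
\label{eq:sunk}
2 c_F \bar\lambda\, |\thetaC| \le (\rho + \tau\lambda_1)(\rho + \tau\lambda_2).
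\end{equation}
\end{theorem}

Compared with \eqref{eq:bj}, the discount rate is increased by the turnover rate,
and $U + \bar\lambda\Psi$ is replaced by $|\thetaC| \le U$. Unlike BJ's
Theorem~2, the result needs neither offsetting costs, equal rates, exchangeable
errors, nor a Lipschitz density. Dropping $\rho$ from \eqref{eq:sunk} gives the
following.

\begin{corollary}
\label{cor:patient}
In the setting of Theorem~\ref{thm:sunk}, if
$2 c_F |\thetaC| \le \tau^2 \min\{\lambda_1, \lambda_2\}$, the equilibrium is
unique for all $\rho > 0$.
\end{corollary}

For logit errors the corollary alone covers more than half of the region sampled
by BJ.\footnote{There $|\thetaC|$, $-\thetaEC$, and $\thetaSV$ are uniform on
$[0,5]$, and $\lambda_1 = \lambda_2 = \lambda$ is uniform on $[0.001, 5]$. Given
$\tau$, the share with $|\thetaC| \le 2\tau^2\lambda$ is at least $\tau^2$ if
$\tau^2 \le 1/2$ and at least $1 - 1/(4\tau^2)$ otherwise. The events $s \le 0$,
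$0 < s \le 1$, $1 < s \le 2$, and $2 < s \le 3$ have probabilities $0.5$, $0.18$,
$0.14$, and $0.10$. On them the share is at least $0.75$, $0.56$, $0.28$, and
$0.13$, for a total above $0.52$.}

\subsection{The Exact Condition under Offsetting Switching Costs}

When $s = 0$ and $\lambda_1 = \lambda_2 = \lambda$, we can locate the boundary
itself. Put
\begin{equation*}
\beta = \frac{\lambda}{\rho + \lambda}, \qquad
d = \frac{|\thetaC|}{\rho + 2\lambda}, \qquad B(v) = e(v) - e(v-d),
\end{equation*}
and define
\begin{equation*}
\Omega(v) = \beta d f(v-d) + \beta^2 \bigl[B'(v)^2 - B(v) B''(v)\bigr],
\qquad \Omega^* = \sup_v \Omega(v).
\end{equation*}

\begin{theorem}[Exact Threshold with Offsetting Switching Costs]
\label{thm:offsetting}
In the duopoly model, let $\lambda_1 = \lambda_2 = \lambda$ and
$\thetaSV = -\thetaEC = \kappa$, and let $f$ be symmetric and log-concave. If
$\Omega^* < 1$, the equilibrium is unique for all $\thetaM > 0$ and
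$\kappa \ge 0$. If $\Omega^* > 1$, there are multiple equilibria for some
$\thetaM > 0$ and $\kappa \ge 0$.
\end{theorem}

\begin{remark}
BJ's condition is $c_F \beta d + (c_F^2 + c_F')(\beta d)^2 < 1$, where $c_F'$ is a
Lipschitz constant of $f$. It implies $\Omega^* < 1$, since $0 < B \le d$,
$0 < B' \le c_F d$, and $|B''| \le c_F' d$. For logit errors their condition is
$\beta d < 1.84$. The exact bound on $\beta d$ tends to $4$ as
$\rho/\lambda \to \infty$, and numerical evaluation of $\Omega$ gives about
$2.25$ as $\rho/\lambda \to 0$.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

For games with finitely many actions, \eqref{eq:density} is the weakest
condition on rates, payoff spans, and the density bound that guarantees a unique
equilibrium. Logit errors permit much less discounting when moves are frequent,
and $\rho^*$ gives the required amount up to a constant. In the duopoly, turnover
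can replace discounting altogether, even when entry costs are sunk.

Three questions remain open. We have located the logit threshold only between
$\rho^*/26$ and $\rho^*$. For binary games with three or more players and common
$\lambda$ and $W$, the threshold under a density bound is determined only within
a factor of $4$. Finally, Theorem~\ref{thm:sunk} is only a sufficient condition,
and we do not know the exact boundary for the duopoly when $s \neq 0$.

\appendix

\section{Proofs}
\label{sec:proofs}

The proofs use Lemmas~\ref{lem:degree}--\ref{lem:own}, which appear at the end.

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
Suppose $\rho V = \bar u + tH(V)$ for some $t \in [0,1]$. At a state $k$ that
maximizes $V_i$, every term of $H_{ik}(V)$ is nonpositive, so
$\rho V_{ik} \le \max \bar u_i$. The lower bound is symmetric. If $t = 1$ and
$\rho V_{ik} = \max \bar u_i$, then $k$ maximizes $V_i$ and $H_{ik}(V) \ge 0$, so
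every term vanishes. Since $\sigma_{mk}$ is strictly positive and
$\Delta_{mk} V_i \le 0$, we get $\Delta_{mk} V_i = 0$. This proves (a). The bounds
hold uniformly in $t$, so Lemma~\ref{lem:degree} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Write $a_i = 2 c_F \lambda_i W_i/\rho^2$, so that \eqref{eq:density} reads
$\sum_i a_i/(1+a_i) \le 1$.

\medskip\noindent\emph{Part (a).}
Let $V$ and $V'$ be equilibria with CCPs $\sigma$ and $\sigma'$, and let
$w = V' - V$. Subtracting the two systems and applying the mean value theorem to
$G$ gives
\begin{equation}
\label{eq:diff}
\rho w_{ik} = [Q_0 w_i]_k + \lambda_i \bar\sigma_{ik} \cdot \Delta_{ik} w_i
 + \sum_{m \neq i} \lambda_m \sigma'_{mk} \cdot \Delta_{mk} w_i + g_{ik},
\end{equation}
where $\bar\sigma_{ik}$ is a probability vector and
$g_{ik} = \sum_{m \neq i} \lambda_m (\sigma'_{mk} - \sigma_{mk}) \cdot \Delta_{mk} V_i$.
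By Lemmas~\ref{lem:sensitivity} and~\ref{lem:bounds}(a),
\begin{equation}
\label{eq:g}
|g_{ik}| \le c_F \sum_{m \neq i} \lambda_m \spn(w_m) \spn(\Delta_{mk} V_i)
\le \bar g_i \equiv \frac{c_F W_i}{\rho} \sum_{m \neq i} \lambda_m \spn(w_m).
\end{equation}
Evaluating \eqref{eq:diff} at a maximum and a minimum of $w_i$ yields
$\rho \|w_i\| \le \bar g_i$.

We claim that this inequality is strict when $\bar g_i > 0$. Suppose that
$\rho \max w_i = \bar g_i > 0$, and let $\mathcal K$ be the set of maximizers of
$w_i$. For $k \in \mathcal K$, \eqref{eq:diff} forces $g_{ik} = \bar g_i$ and
$\Delta_{mk} w_i = 0$ for all $m \neq i$. So rival moves never leave $\mathcal K$.
Equality in \eqref{eq:g} requires $\spn(\Delta_{mk} V_i) = W_i/\rho$ for some
$m \neq i$. One of the states $k' = \ell(m,j,k) \in \mathcal K$ then has
$\rho V_{ik'} = \max \bar u_i$. Lemma~\ref{lem:bounds}(a) gives $g_{ik'} = 0$,
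contradicting $g_{ik'} = \bar g_i$. The same argument with minimizers excludes
$\rho \min w_i = -\bar g_i$.

Put $t_i = \lambda_i \spn(w_i)$ and $t = \sum_i t_i$. Then
$t_i \le 2\lambda_i \bar g_i/\rho = a_i (t - t_i)$, that is,
$t_i \le t\, a_i/(1+a_i)$. If $w \neq 0$, some $\bar g_i$ is positive, and the
corresponding inequality is strict. Summing over $i$ gives $t < t$. Hence $w = 0$.

\medskip\noindent\emph{Part (b).}
Choose positive $c < c_F$ and $M_i < W_i/\rho$ so close to these bounds that the
numbers $a_i$, now redefined as $2c\lambda_i M_i/\rho$, still satisfy
$\sum_i a_i/(1+a_i) > 1$. Set $\psi = 0$ and $Q_0 = 0$. We specify the moves, a
candidate value function $V^0$, and errors that depend on a small $\epsilon > 0$.

If $N = 2$, the state is $x \in \{-1,1\}^2$, action $1$ of player $m$ reverses
$x_m$, and $V_i^0 = M_i x_1 x_2/2$. Let $Z$ be the set $\{\pm M_1, \pm M_2\}$ and
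\begin{equation*}
F(z) = \epsilon \sum_{\zeta \in Z} \Lambda\bigl(4c(z - \zeta)/\epsilon\bigr)
 + (1 - |Z|\epsilon)\, \Lambda(\epsilon z - 1/\epsilon).
\end{equation*}
Take $\varepsilon_1$ standard normal and independent of
$\varepsilon_0 - \varepsilon_1 \sim F$. Let $k^m_\pm$ be the state obtained from
$k$ by setting $x_m = \pm 1$.

If $N \ge 3$, the state is $(x,y) \in \{-1,1\}^{2N}$ and $V_i^0 = M_i y_i/2$. The
actions are $0$, $+$, and $-$. Action $\pm$ of player $m$ sets $x_m = \pm 1$, sets
$y_i = \pm x_i$ for all $i \neq m$, and changes nothing else. Call the resulting
state $k^m_\pm$. With $\xi$ a vector of logit errors and $\iota_0$ the unit vector
of action $0$, let $\varepsilon = \epsilon\xi/(4c) - \iota_0$ with probability
$\epsilon$ and $\varepsilon = \xi/\epsilon + \iota_0/\epsilon^2$ otherwise.

In both cases the densities in Assumption~\ref{assp:density} are mixtures of
logistic densities and are bounded by $c + o(1)$. In both cases
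$1 - P_0(z) = O(\epsilon)$ uniformly on bounded sets, so $H(V^0) = O(\epsilon)$.
Choose the flow payoffs so that $\bar u = \rho V^0 - H(V^0)$. For small $\epsilon$
the game obeys the required density and span bounds, and $V^0 + \epsilon w$ is an
equilibrium exactly when $w$ is a fixed point of
\begin{equation*}
\Phi^\epsilon(w) = \bigl[H(V^0 + \epsilon w) - H(V^0)\bigr]/(\rho\epsilon).
\end{equation*}
Let $\sigma$ and $\sigma^0$ be the CCPs at $V^0 + \epsilon w$ and $V^0$. Since
actions other than $0$ have probability $O(\epsilon)$,
\begin{equation*}
H_{ik}(V^0 + \epsilon w) - H_{ik}(V^0)
= \sum_{m \neq i} \lambda_m (\sigma_{mk} - \sigma^0_{mk}) \cdot \Delta_{mk} V_i^0
 + O(\epsilon^2).
\end{equation*}
Put $\omega_{mk} = w_m(k^m_+) - w_m(k^m_-)$. Up to $o(\epsilon)$, passing from
$\sigma^0_{mk}$ to $\sigma_{mk}$ moves probability
$\epsilon[\Lambda(4c\omega_{mk}) - \frac12] = \frac{\epsilon}{2}\tanh(2c\omega_{mk})$
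from the action leading to $k^m_-$ to the action leading to $k^m_+$. Moreover,
$V_i^0(k^m_+) - V_i^0(k^m_-) = M_i x_i$ for $i \neq m$. Hence $\Phi^\epsilon$
converges, uniformly on bounded sets, to
\begin{equation*}
\Phi^0_{ik}(w) = \frac{M_i x_i}{2\rho} \sum_{m \neq i} \lambda_m \tanh(2c\omega_{mk}).
\end{equation*}

Define $v_i > 0$ by $\lambda_i v_i = a_i/(1+a_i)$, and consider the box
\begin{equation*}
\mathcal B = \{ w : \delta v_i \le x_i w_{ik} \le C \text{ for all } i, k \},
\end{equation*}
where $x_i$ is evaluated at state $k$ and $C > \sup_w \|\Phi^0(w)\|$. On
$\mathcal B$ we have $\omega_{mk} \ge 2\delta v_m$, so
\begin{equation*}
x_i \Phi^0_{ik}(w) \ge \frac{M_i}{2\rho} \sum_{m \neq i} \lambda_m \tanh(4c\delta v_m)
= \delta \frac{a_i}{\lambda_i} \sum_{m \neq i} \lambda_m v_m + O(\delta^3).
\end{equation*}
Since $\sum_{m \neq i} \lambda_m v_m > 1/(1+a_i)$, this exceeds $\delta v_i$ for a
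small enough $\delta > 0$. So $\Phi^0$ maps $\mathcal B$ into its interior and,
being odd, does the same for $-\mathcal B$. For small $\epsilon$, $\Phi^\epsilon$
therefore maps each of these disjoint boxes into itself. By Brouwer's theorem it
has a fixed point in each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hazard}]
Multiplying all payoffs and errors by $h$, we may assume $h = 1$. Let
$r_i = W_i/(2\rho)$, so that $r_i \le 1$ under either hypothesis. After adding a
constant to $u_i$, we may assume $|\bar u_{ik}| \le \rho r_i$. Fix an equilibrium
$V$. By Lemma~\ref{lem:bounds}(a), $\|V_i\| \le r_i$.

Let $Q$ be the intensity matrix of equilibrium play,
$[Qy]_k = [Q_0 y]_k + \sum_m \lambda_m \sigma_{mk} \cdot \Delta_{mk} y$, and let
$R = (\rho I - Q)^{-1}$. Then $\rho R$ is a stochastic matrix with positive
diagonal. Products, powers, and inequalities of vectors in $\R^K$ are taken state
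by state. Define
\begin{equation*}
\Gamma_m(y)_k = \lambda_m \Var_{\sigma_{mk}}(\Delta_{mk} y),
\qquad \alpha_i = \sum_{m \neq i} \Gamma_m(V_i).
\end{equation*}
Expanding squares shows that, for any $y \in \R^K$,
\begin{equation}
\label{eq:square}
Q_0(y^2) \ge 2y\, Q_0 y, \qquad
\lambda_m \sigma_{mk} \cdot \Delta_{mk}(y^2)
 \ge 2 y_k \lambda_m \sigma_{mk} \cdot \Delta_{mk} y + \Gamma_m(y)_k .
\end{equation}

\medskip\noindent\emph{Step 1: The variance caused by rivals is bounded.}
Apply Lemma~\ref{lem:own} with $z = \psi_{ik}$ and $y_j = V_{i,\ell(i,j,k)}$. Then
$\bar y = V_{ik} + G(\psi_{ik} + \Delta_{ik} V_i) - G(\psi_{ik})$, and
\begin{equation*}
\sigma_{ik} \cdot \Delta_{ik}(V_i^2) \ge \bar y^2 - V_{ik}^2
\ge 2 V_{ik} \bigl[G(\psi_{ik} + \Delta_{ik} V_i) - G(\psi_{ik})\bigr].
\end{equation*}
Using \eqref{eq:square} for the other transitions, and then \eqref{eq:bellman},
\begin{equation*}
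Q(V_i^2) \ge \alpha_i + 2 V_i H_i(V) = \alpha_i + 2 V_i (\rho V_i - \bar u_i).
\end{equation*}
Therefore
$(\rho I - Q)(r_i^2 - V_i^2) \ge \alpha_i + \rho (r_i - |V_i|)^2 \ge \alpha_i$.
Applying $R$ gives
\begin{equation}
\label{eq:energy}
R\alpha_i \le r_i^2 .
\end{equation}

\medskip\noindent\emph{Step 2: Linearization.}
The derivative of $H$ is given by $[DH(V) w]_i = Q w_i + g_i(w)$, where
\begin{equation*}
g_{ik}(w) = \sum_{m \neq i} \lambda_m (\Delta_{mk} V_i)^\top
 \nabla^2 G(\psi_{mk} + \Delta_{mk} V_m)\, \Delta_{mk} w_m .
\end{equation*}
The Hessian is positive semidefinite, so the Cauchy--Schwarz inequality and
Assumption~\ref{assp:hazard} give
\begin{equation}
\label{eq:cs}
|g_i(w)| \le \sum_{m \neq i} \sqrt{\Gamma_m(V_i)\, \Gamma_m(w_m)} .
\end{equation}
We show below that, for each $t \in [0,1]$, the linear system
\begin{equation}
\label{eq:linear}
(\rho I - Q) w_i = t\, g_i(w), \qquad i = 1, \dots, N,
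\end{equation}
has only the zero solution. Its determinant then keeps one sign on $[0,1]$. At
$t = 0$ it is $\det(\rho I - Q)^N > 0$, and at $t = 1$ it is
$\det(\rho I - DH(V))$. Lemma~\ref{lem:bounds}(b) then gives uniqueness.

\medskip\noindent\emph{Step 3: Hypothesis (a).}
Let $w$ solve \eqref{eq:linear} and put $X = \sum_i w_i^2 \in \R^K$. By
\eqref{eq:square}, $Q(w_i^2) \ge 2 w_i Q w_i + \Gamma_i(w_i)$, so
\begin{equation*}
(\rho I - Q) X \le -\rho X + 2 \sum_i |w_i|\,|g_i(w)| - \sum_m \Gamma_m(w_m).
\end{equation*}
By \eqref{eq:cs} and the Cauchy--Schwarz inequality in $i$,
\begin{equation*}
2 \sum_i |w_i|\,|g_i(w)|
\le \sum_m 2 \sqrt{\Gamma_m(w_m)} \Bigl( X \sum_{i \neq m} \Gamma_m(V_i) \Bigr)^{1/2}
\le \sum_m \Gamma_m(w_m) + X \sum_i \alpha_i .
\end{equation*}
Hence $(\rho I - Q) X + \rho X \le \|X\| \sum_i \alpha_i$. Applying $R$ and
\eqref{eq:energy} gives $X + \rho R X \le \|X\| \sum_i r_i^2 \le \|X\|$. At a
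state $k$ maximizing $X$, this implies $R_{kk} X_k \le 0$. So $X = 0$.

\medskip\noindent\emph{Step 4: Hypothesis (b).}
Since $\Gamma_m(w_m) \le \lambda_m \|w_m\|^2$, \eqref{eq:cs} gives
$g_i(w)^2 \le \alpha_i \sum_{m \neq i} \lambda_m \|w_m\|^2$. By \eqref{eq:linear},
Jensen's inequality for $\rho R$, and \eqref{eq:energy},
\begin{equation*}
w_i^2 \le \frac{1}{\rho} R\bigl(g_i(w)^2\bigr)
\le \frac{r_i^2}{\rho} \sum_{m \neq i} \lambda_m \|w_m\|^2 .
\end{equation*}
With $s_i = \lambda_i \|w_i\|^2$ and $b_i = \lambda_i r_i^2/\rho$, this gives
$s_i \le \frac{b_i}{1+b_i} \sum_m s_m$. Hypothesis (b) says that
$\sum_i b_i/(1+b_i) < 1$, so every $s_i$ is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:majority}]
\emph{Step 1: Reduction to one equation.}
For $D \in \R$ let $q_\pm = \lambda F(\psi \pm D)$. Consider the process in which
$x^0$ is fixed and the $x_m$ flip independently, to $\pm 1$ at rate $q_\pm$. Let
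$\mathcal L$ be its generator and $T$ an independent exponential time with rate
$2\rho$. Let $\phi_i(x, x^0)$ be the expectation of $\sgn S_i$ at time $T$,
starting from $x$. This function does not depend on $x_i$, and
$2\rho\phi_i = 2\rho \sgn S_i + \mathcal L \phi_i$. Let $\bar\phi(D)$ be the mean
of $\phi_i(x^0, x^0)$ over uniform $x^0$. We look for an equilibrium of the form
\begin{equation*}
V_i = \frac{D}{2} x_i + \frac{W}{4\rho} y_i \phi_i + v,
\end{equation*}
with $v$ constant. A switch changes the mover's value by $-D x_i$, so the induced
flip rates are indeed $q_\pm$. Equation \eqref{eq:bellman} becomes
\begin{equation*}
2\rho V_i = \frac{W}{2} y_i \sgn S_i + \frac{W}{4\rho} y_i \mathcal L \phi_i
 + \frac{W}{4} x_i \bar\phi(D) + \rho v + \lambda e(\psi - D x_i).
\end{equation*}
The terms in $y_i$ cancel. The sum of the equations for $x_i = \pm 1$ determines
$v$, and their difference is
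\begin{equation*}
\chi(D) \equiv \tfrac12 W \bar\phi(D) - 2\rho D
 - \lambda \bigl[e(\psi + D) - e(\psi - D)\bigr] = 0 .
\end{equation*}
The function $\chi$ is continuous, odd, and negative for large $D$. It therefore
has at least three zeros if $\chi'(0) > 0$, that is, if
\begin{equation}
\label{eq:slope}
\tfrac12 W \bar\phi'(0) > \rho(2 + \nu).
\end{equation}

\medskip\noindent\emph{Step 2: The slope at zero.}
Start from a uniform $x = x^0$. Given $T$, the variable $S = S_i(T)$ is a sum of
$n$ independent copies of a variable $\xi \in \{-1,0,1\}$ with
\begin{equation*}
\Pr[\xi = \pm 1 \mid T] = \frac{q_\pm}{2}\cdot
\frac{1 - \exp(-(q_+ + q_-)T)}{q_+ + q_-}.
\end{equation*}
Since $q_+ + q_-$ is even in $D$, the derivative at $D = 0$ of the log probability
of each value $\xi$ is $\xi f(\psi)/F(\psi)$. The derivatives of the probabilities
are bounded uniformly in $T$ near $D = 0$. Thus
\begin{equation*}
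\bar\phi'(0) = \frac{f(\psi)}{F(\psi)} \E[S \sgn S] = \frac{f(\psi)}{F(\psi)} \E|S|,
\end{equation*}
with expectations taken at $D = 0$. There $\xi$ is symmetric, and
$\pi \equiv \Pr[\xi \neq 0 \mid T] = (1 - \exp(-\nu\rho T))/2$ satisfies
\begin{equation*}
\E\pi = \frac{\nu}{2(2+\nu)}, \qquad \E\pi^2 = \frac{\nu^2}{4(2+\nu)(1+\nu)} .
\end{equation*}
We have $\E S^2 = n \E\pi$ and $\E S^4 = n \E\pi + 3n(n-1) \E\pi^2$. By H\"older's
inequality,
\begin{equation*}
\E|S| \ge \frac{(\E S^2)^{3/2}}{(\E S^4)^{1/2}}
= \frac{n\nu}{2(2+\nu)} \left(1 + \frac{3(n-1)\nu}{2(1+\nu)}\right)^{-1/2}.
\end{equation*}
So \eqref{eq:majority} implies \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logit}]
Let $n = N - 1$, and recall that $c_F = 1/4$ and $h = 1$.

\medskip\noindent\emph{Part (a).}
If $\rho$ exceeds the first term in $\rho^*$, each summand in \eqref{eq:density}
is below $1/N$, and Theorem~\ref{thm:density}(a) applies. If it exceeds the third,
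Theorem~\ref{thm:hazard}(a) applies. If it exceeds the second but not the first,
then $\rho^3 > n\lambda W^2/4 \ge \rho^2 W/2$, so $W < 2\rho$. Each summand in
Theorem~\ref{thm:hazard}(b) is then below $1/N$, and that result applies.

\medskip\noindent\emph{Part (b).}
In Example~\ref{ex:majority}, choose $\psi$ so that
$\Lambda(\psi) = \rho/(2\rho + 2\lambda)$. Then $\nu = \lambda/(\rho+\lambda) < 1$
and $f(\psi)/F(\psi) = (1+\nu)/2$. Condition \eqref{eq:majority} becomes
\begin{equation*}
W > 8\rho \frac{(2+\nu)^2}{1+\nu} \sqrt{X}, \qquad
X = \frac{1}{n^2\nu^2} + \frac{3(n-1)}{2n^2 \nu(1+\nu)} .
\end{equation*}
Let $r = W/(2\rho)$. Since $(2+\nu)^2/(1+\nu) \le 9/2$, it suffices to show that
$324 X < r^2$. With $\mu = \rho/(n\lambda)$, we have $1/\nu = n\mu + 1$ and
$1/(\nu(1+\nu)) \le n\mu + 1/2$. Hence
\begin{equation*}
X \le \mu^2 + \frac{3n+1}{2n}\mu + \frac{3n+1}{4n^2} \le \mu^2 + 2\mu + \frac{2}{N}.
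\end{equation*}
The three inequalities contained in $\rho \le \rho^*/26$ are $\mu \le r/26^2$,
$\mu \le r^2/26^3$, and $1/N \le r^2/26^2$. Therefore
\begin{equation*}
324 X \le \frac{324\,(1 + 52 + 1352)}{26^4}\, r^2
= \frac{455220}{456976}\, r^2 < r^2 . \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Let $y_{ir} = V_i(1,r) - V_i(0,r)$ and $d_i = y_{i0} - y_{i1} = L_{i1} - L_{i0}$.
When firm $i$ has status $o$, its rival enters at rate
$\tilde p_o = \lambda_m F(\thetaEC + y_{mo})$ and exits at rate
$\tilde q_o = \lambda_m F(\thetaSV - y_{mo})$. Note that
$\tilde p_o + \tilde q_o \ge \tau\lambda_m$. Firm $i$'s Bellman equations are
\begin{equation}
\label{eq:duopoly}
\begin{aligned}
\rho V_i(0,0) &= \lambda_i e(\thetaEC + y_{i0}) - \tilde p_0 L_{i0}, \\
\rho V_i(0,1) &= \lambda_i e(\thetaEC + y_{i1}) + \tilde q_0 L_{i0}, \\
\rho V_i(1,0) &= \thetaM + \lambda_i e(\thetaSV - y_{i0}) - \tilde p_1 L_{i1}, \\
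\rho V_i(1,1) &= \thetaM + \thetaC + \lambda_i e(\thetaSV - y_{i1}) + \tilde q_1 L_{i1}.
\end{aligned}
\end{equation}
Subtracting them in pairs gives
\begin{equation}
\label{eq:loss}
\begin{aligned}
(\rho + \tilde p_0 + \tilde q_0) L_{i0}
 &= \lambda_i \bigl[e(\thetaEC + y_{i0}) - e(\thetaEC + y_{i1})\bigr], \\
(\rho + \tilde p_1 + \tilde q_1) L_{i1}
 &= |\thetaC| - \lambda_i \bigl[e(\thetaSV - y_{i1}) - e(\thetaSV - y_{i0})\bigr].
\end{aligned}
\end{equation}
Both brackets have the sign of $d_i$. If $d_i \le 0$, then
$L_{i0} \le 0 < L_{i1}$, which contradicts $d_i = L_{i1} - L_{i0}$. So $d_i > 0$,
and the remaining inequalities follow from \eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sunk}]
Let $V$ and $V'$ be equilibria and let $w = V' - V$. In this proof $L_{io}$,
$d_i$, $\tilde p_o$, and $\tilde q_o$ denote averages over the two equilibria.
Write $\rho_i = \rho + \tau\lambda_i$ and $c_i = c_F \lambda_i$, and let
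$Z_i = \max_r |y'_{ir} - y_{ir}|$.

Consider firm 1. Put $z_r = w_1(1,r) - w_1(0,r)$ and $t_o = w_1(o,1) - w_1(o,0)$,
so that $z_1 - z_0 = t_1 - t_0$ and $\|z\| = Z_1$. Define
\begin{equation*}
p_r = \lambda_1 \int_0^1 F(\thetaEC + y_{1r} + \zeta z_r)\, d\zeta, \qquad
q_r = \lambda_1 \int_0^1 F(\thetaSV - y_{1r} - \zeta z_r)\, d\zeta .
\end{equation*}
Then $\rho + p_r + q_r \ge \rho_1$. Since $y_{10} > y_{11}$ in both equilibria,
$|p_0 - p_1|$ and $|q_0 - q_1|$ are at most $c_1 d_1$. The rival's rates
$\tilde p$ and $\tilde q$ obey the same bounds with $\rho_2$ and $c_2 d_2$.
Subtracting the two copies of \eqref{eq:duopoly} gives
\begin{align*}
\rho w_1(0,0) &= g_{00} + p_0 z_0 + \tilde p_0 t_0, &
\rho w_1(0,1) &= g_{01} + p_1 z_1 - \tilde q_0 t_0, \\
\rho w_1(1,0) &= g_{10} - q_0 z_0 + \tilde p_1 t_1, &
\rho w_1(1,1) &= g_{11} - q_1 z_1 - \tilde q_1 t_1,
\end{align*}
where
\begin{align*}
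g_{o0} &= -\lambda_2 \bigl[F(\thetaEC + y'_{2o}) - F(\thetaEC + y_{2o})\bigr] L_{1o}, \\
g_{o1} &= \lambda_2 \bigl[F(\thetaSV - y'_{2o}) - F(\thetaSV - y_{2o})\bigr] L_{1o}.
\end{align*}
We have $|g_{or}| \le c_2 L_{1o} Z_2$ and $g_{o0}\, g_{o1} \ge 0$. Hence
\begin{equation*}
|g_{1r} - g_{0r}| \le c_2 (2L_{11} - d_1) Z_2, \qquad
|g_{o1} - g_{o0}| \le c_2 L_{11} Z_2 .
\end{equation*}
Taking differences of the four equations,
\begin{align*}
(\rho + p_0 + q_0) z_0 &= g_{10} - g_{00} + \tilde p_1 (z_1 - z_0) + (\tilde p_1 - \tilde p_0) t_0, \\
(\rho + p_1 + q_1) z_1 &= g_{11} - g_{01} + \tilde q_1 (z_0 - z_1) + (\tilde q_0 - \tilde q_1) t_0, \\
(\rho + \tilde p_0 + \tilde q_0) t_0 &= g_{01} - g_{00} + p_1 (t_1 - t_0) + (p_1 - p_0) z_0, \\
(\rho + \tilde p_1 + \tilde q_1) t_1 &= g_{11} - g_{10} + q_1 (t_0 - t_1) + (q_0 - q_1) z_0 .
\end{align*}
If $z_r$ is the larger coordinate of $z$ in absolute value, then
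$z_r (z_{1-r} - z_r) \le 0$, and likewise for $t$. The equations for these
coordinates therefore give
\begin{equation*}
\rho_1 Z_1 \le c_2 (2L_{11} - d_1) Z_2 + c_2 d_2 \|t\|, \qquad
\rho_2 \|t\| \le c_2 L_{11} Z_2 + c_1 d_1 Z_1 .
\end{equation*}
Let $\delta_i = c_i d_i/\rho_i$. By Lemma~\ref{lem:loss} and \eqref{eq:sunk},
$0 < \delta_i < c_i L_{i1}/\rho_i \le 1/2$. Eliminating $\|t\|$ and multiplying by
$c_1/\rho_1$, we obtain
\begin{equation*}
(1 - \delta_1\delta_2)\, c_1 Z_1 \le (1 - \delta_1 + \delta_2/2)\, c_2 Z_2 .
\end{equation*}
The same holds with the firms exchanged. If either $Z_i$ is positive, both are,
and multiplying the two inequalities gives
\begin{equation*}
(1 - \delta_1\delta_2)^2 \le (1 - \delta_1 + \delta_2/2)(1 - \delta_2 + \delta_1/2)
\le \bigl(1 - (\delta_1 + \delta_2)/4\bigr)^2 .
\end{equation*}
This requires $4\delta_1\delta_2 \ge \delta_1 + \delta_2$, which is false for
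$\delta_1, \delta_2 \in (0, 1/2)$. So $Z_1 = Z_2 = 0$. The two equilibria have the
same CCPs and hence coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offsetting}]
A log-concave density with full support is positive and continuous. Symmetry gives
$F(z) + F(-z) = 1$ and $e(z) - e(-z) = z$.

\medskip\noindent\emph{Step 1: BJ's reduction.}
Here $\tilde p_o + \tilde q_o = \lambda$, and subtracting the equations in
\eqref{eq:loss} gives $d_i = d$. With $v_i = y_{i0} - \kappa$, the first of them
gives $L_{i0} = \beta B(v_i)$. The rival's entry rates are
$\tilde p_0 = \lambda F(v_m)$ and $\tilde p_1 = \lambda F(v_m - d)$. Subtracting
the first line of \eqref{eq:duopoly} from the third yields
\begin{equation}
\label{eq:reduced}
v_i = \mu - \beta d F(v_m - d) + \beta^2 B(v_i) B'(v_m), \qquad \{i,m\} = \{1,2\},
\end{equation}
where $\mu = (\thetaM - \rho\kappa)/(\rho + \lambda)$. Conversely, let $(v_1,v_2)$
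solve \eqref{eq:reduced}, and let firm $m$ use these entry rates and the exit rates
$\lambda - \tilde p_o$. The same computation shows that firm $i$'s best response
has $d_i = d$ and solves the $i$th equation. That equation has only one solution
$v_i$, since $0 < \beta B' < 1$. So equilibria correspond one-to-one to solutions
of \eqref{eq:reduced}.

The right side of \eqref{eq:reduced} is bounded and continuously differentiable,
so Lemma~\ref{lem:degree} applies. The relevant determinant is
$(1 - a_{12})^2 - b_{12} b_{21}$, where for $i, m \in \{1,2\}$ we set
\begin{equation*}
a_{im} = \beta^2 B'(v_i) B'(v_m), \qquad
b_{im} = \beta d f(v_m - d) - \beta^2 B(v_i) B''(v_m).
\end{equation*}
Note that $a_{ii} + b_{ii} = \Omega(v_i)$.

\medskip\noindent\emph{Step 2: Uniqueness.}
Let $\Omega^* < 1$. Write $b_{im} = \beta f(v_m - d)\,[d + \beta B(v_i)\, \xi(v_m)]$
with $\xi(v) = 1 - f(v)/f(v-d)$. Log-concavity makes $\xi$ nondecreasing, and $B$ is
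increasing. Hence
\begin{equation*}
b_{11} b_{22} - b_{12} b_{21}
= \beta^3 d f(v_1 - d) f(v_2 - d)\,[B(v_1) - B(v_2)]\,[\xi(v_1) - \xi(v_2)] \ge 0 .
\end{equation*}
Next we show that $|b_{ii}| < 1 - a_{ii}$. If $b_{ii} \ge 0$, this is
$\Omega(v_i) < 1$. If $b_{ii} < 0$, then $B''(v_i) = f(v_i) - f(v_i - d) > 0$, so
$v_i < d/2$. The point $\hat v = d - v_i$ then has $B(\hat v) > B(v_i)$,
$B'(\hat v) = B'(v_i)$, and $B''(\hat v) = -B''(v_i)$. Thus
$a_{ii} - b_{ii} \le \Omega(\hat v) < 1$. Finally,
$a_{12} = \sqrt{a_{11} a_{22}}$, so
\begin{equation*}
b_{12} b_{21} \le b_{11} b_{22} < (1 - a_{11})(1 - a_{22}) \le (1 - a_{12})^2 .
\end{equation*}
The determinant is positive everywhere, and the solution is unique.

\medskip\noindent\emph{Step 3: Multiplicity.}
Let $\Omega(v) > 1$ for some $v$. Every real $\mu$ arises from some $\thetaM > 0$
and $\kappa \ge 0$, so we can make $(v,v)$ solve \eqref{eq:reduced}. There the
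determinant is $(1 - a_{11} - b_{11})(1 - a_{11} + b_{11})$, which is negative
because $a_{11} < 1 < a_{11} + b_{11}$. By Lemma~\ref{lem:degree}, $(v,v)$ cannot be
the only solution.
\end{proof}

\subsection*{Supporting Lemmas}

The first lemma is the standard consequence of homotopy invariance of the Brouwer
degree \citep[Chapter~6]{ortega}.

\begin{lemma}[Degree]
\label{lem:degree}
Let $\Phi \colon \R^p \to \R^p$ be continuous and $b \in \R^p$. Suppose the solutions
of $v = b + t\Phi(v)$, for $t \in [0,1]$, lie in one bounded set. Then
$v = b + \Phi(v)$ has a solution. If $\Phi$ is continuously differentiable and
$I - D\Phi$ is nonsingular at every solution, there are finitely many solutions, and
the signs of $\det(I - D\Phi)$ at them sum to $1$.
\end{lemma}

\begin{lemma}[Sensitivity of Choice Probabilities]
\label{lem:sensitivity}
Under Assumption~\ref{assp:density}, for all $y, z, z' \in \R^J$,
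$|(P(z') - P(z)) \cdot y| \le c_F \spn(z' - z) \spn(y)$.
\end{lemma}

\begin{proof}
We may assume $P(z') \neq P(z)$. Let $A = \{ j : P_j(z') > P_j(z) \}$. The left side
is at most $\spn(y) \sum_{j \in A} [P_j(z') - P_j(z)]$. Since
$|Y_A(z') - Y_A(z)| \le \spn(z' - z)$, the sum equals
\begin{equation*}
\Pr[Y_A(z') \le 0] - \Pr[Y_A(z) \le 0]
\le \Pr[0 < Y_A(z) \le \spn(z' - z)] \le c_F \spn(z' - z). \qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Own Moves]
\label{lem:own}
Let Assumption~\ref{assp:hazard} hold with $h = 1$. For $z \in \R^J$ and
$y \in [-1,1]^J$, put $\sigma = P(z + y)$ and $\bar y = G(z + y) - G(z)$. Then
$\sum_j \sigma_j y_j^2 \ge \bar y^2$.
\end{lemma}

\begin{proof}
Convexity of $G$ gives $\bar y \le \sigma \cdot y$, so the claim follows from
Jensen's inequality when $\bar y \ge 0$. Suppose $\bar y < 0$. For $t \in [0,1]$ let
$\zeta_j(t) = \log(t + (1-t)\exp y_j)$ and $\varphi(t) = \exp G(z + \zeta(t))$. Since
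$\zeta_j'' = -(\zeta_j')^2$,
\begin{equation*}
\varphi''/\varphi = \zeta'^\top \nabla^2 G(z + \zeta)\, \zeta'
 - \Var_{P(z + \zeta)}(\zeta') \le 0 .
\end{equation*}
Hence $\varphi(1) \le \varphi(0) + \varphi'(0)$, which says that
$\exp(-\bar y) \le \sum_j \sigma_j \exp(-y_j)$. The function $(\log x)^2$ is convex
for $0 < x \le \exp(1)$ and increasing for $x \ge 1$. Therefore
\begin{equation*}
\sum_j \sigma_j y_j^2 \ge \Bigl(\log \sum_j \sigma_j \exp(-y_j)\Bigr)^2
\ge \bar y^2 . \qedhere
\end{equation*}
\end{proof}

\end{document}
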